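\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\og}{\omega}
\newcommand{\vps}{\varepsilon}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\iL}{\sqrt{-1}\Lambda_{\omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}

\title[Approximate Hermitian-Einstein structures]{\textsc{A short proof of the Nie-Zhang theorem on semistable Higgs bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nie and Zhang that a Higgs bundle over a compact Gauduchon manifold is semi-stable exactly when it has an approximate Hermitian-Einstein structure. One identity for the resolvent $(I+ch)^{-1}$ of a metric yields the $C^0$ estimates, and the destabilizing projection is a limit of such resolvents.
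\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n$, and $\og$ is a Gauduchon metric on $X$, that is, $\pt\bp\og^{n-1}=0$. Functions are integrated against $\og^n/n!$, and $V$ is the volume of $X$. A torsion free coherent sheaf $\mf\neq0$ has degree and slope
\[
\deg(\mf)=\frac1{2\pi}\int_X\iL F_\ell,\qquad \mu(\mf)=\frac{\deg(\mf)}{\rank(\mf)},
\]
where $F_\ell$ is the Chern curvature of a Hermitian metric $\ell$ on the line bundle $\det\mf$. By the Gauduchon condition, the choice of $\ell$ does not matter.

A Higgs bundle $(E,\bp_E,\phi)$ consists of a holomorphic vector bundle and a holomorphic $\End(E)$-valued $(1,0)$-form $\phi$ with $\phi\wedge\phi=0$. It is semi-stable if $\mu(\mf)\le\mu(E)$ for all nonzero $\phi$-invariant coherent subsheaves $\mf\subset E$. For a Hermitian metric $H$ on $E$ with Chern curvature $F_H$, put
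\[
\mk_H=\iL\big(F_H+[\phi,\phi^{*H}]\big),\qquad \lambda=\frac{2\pi\mu(E)}{V}.
\]
The metric is Hermitian-Einstein if $\mk_H=\lambda I$, where $I=\mathrm{Id}_E$. Such metrics were constructed on stable bundles by Narasimhan-Seshadri \cite{NS}, Donaldson \cite{Don1,Don2} and Uhlenbeck-Yau \cite{UY}. Buchdahl \cite{Bu} and Li-Yau \cite{LY} treated Gauduchon metrics, and Hitchin \cite{Hit} and Simpson \cite{Sim} added the Higgs field.

An approximate Hermitian-Einstein structure is a family of smooth metrics $H_\vps$, $\vps>0$, with
\[
\max_X|\mk_{H_\vps}-\lambda I|_{H_\vps}<\vps .
\]
The notion is due to Kobayashi \cite{Kob}. Over K\"ahler manifolds, its equivalence with semi-stability was established in \cite{Kob,BG,Car,Jac,LZ}. Nie and Zhang \cite{NZ} obtained the following general result, which we reprove here.

\begin{thm}\label{main}
A Higgs bundle $(E,\bp_E,\phi)$ of rank $r$ over a compact Gauduchon manifold $(X,\og)$ is semi-stable if and only if it has an approximate Hermitian-Einstein structure.
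\end{thm}

The proof in \cite{NZ} takes from L\"ubke and Teleman \cite{LT,LT2} the solvability of $\mk_H-\lambda I+\vps\log h=0$, where $H=H_0h$ and $H_0$ is a background metric. It then applies Simpson's analysis of the eigenvalues of $\log h/\|\log h\|_{L^2}$ to produce a filtration of $E$. We use instead the equation
\begin{equation}\label{eq}
\mk_H+h=tI,\qquad H=H_0h,\quad t>\lambda .
\end{equation}
After passing to the dual bundle, this is the twisted Hermitian-Einstein equation of Wang, Yang and Yau \cite{WYY}, whose work is the closest to ours. For $\phi=0$ they solve it, and they deduce the ``only if'' part of Theorem \ref{main} by integrating its trace and using Moser iteration. Our last step is the same as theirs. They also remark that their results extend to Higgs bundles by the methods of \cite{FWYY}. Their solution of the equation rests on a comparison principle, a gradient estimate derived from a Bochner formula, and the blow-up technique of \cite{UY}. See \cite{XYY} for a parabolic version.

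\medskip
Our argument runs as follows. Put $p=(I+ch)^{-1}$ and $q=I-p$, with $c>0$ constant. A short computation gives
\[
\int_X\big|p^{-1/2}(\bp p+[\phi,p])\,q^{-1/2}\big|_{H_0}^2=\int_X\tr\big(p(\mk_{H_0}-\mk_H)\big),
\]
which already has the shape of the Chern-Weil formula for a subsheaf. Moreover $\int_0^\infty\tr(pq)\,dc/c=r$ at every point, so $p$ is nearly a projection at most scales $c$. If solutions of \eqref{eq} degenerate, we choose such a scale for each of them. One weak limit then gives a destabilizing projection. This replaces both Simpson's analysis and the fractional powers and double limit of \cite{UY}. Once $h$ is bounded above and below, it is Lipschitz in $t$, and interpolation bounds its derivatives. No comparison principle or Bochner gradient estimate is needed.

Apart from textbook material, we quote only the regularity theorem of Uhlenbeck and Yau for weakly holomorphic subbundles (Theorem \ref{UY}), on which the proofs above also depend. In particular, we assume no existence theorem for a nonlinear equation.

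\medskip
Section \ref{sec2} contains the resolvent identity, the basic estimates and the facts we need about subsheaves. Theorem \ref{main} is proved in Section \ref{sec3}.

\section{Preliminary}\label{sec2}

Let $P=\iL\bp\pt$, acting on functions. Then $Pu\ge0$ at a maximum point of $u$, and $\int_XPu=0$ because $\og$ is Gauduchon. Every metric $H$ satisfies $\int_X\tr\mk_H=r\lambda V$.

Write $\Herm(E,H)$ for the real vector bundle of $H$-self-adjoint endomorphisms. A positive section $k$ of it defines the metric $Hk=H(k\,\cdot,\cdot)$, for which $k$ is again self-adjoint. On $\End(E)$-valued forms we use the graded derivations
\[
\md''=\bp+[\phi,\cdot\,],\qquad \md'_H=\pt_H+[\phi^{*H},\cdot\,].
\]
They satisfy $\tr\circ\,\md''=\bp\circ\tr$ and $\tr\circ\,\md'_H=\pt\circ\tr$. The formulas $F_{Hk}=F_H+\bp(k^{-1}\pt_Hk)$ and $\phi^{*Hk}=k^{-1}\phi^{*H}k$ combine to
\begin{equation}\label{change}
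\mk_{Hk}=\mk_H+\iL\md''(k^{-1}\md'_Hk).
\end{equation}
At a point, write $\og=\sqrt{-1}\sum\theta^i\wedge\bar\theta^i$ and take the $\theta^i,\bar\theta^i$ to be orthonormal. If $\eta$ is $H$-self-adjoint and $\md''\eta=\sum(S_i\bar\theta^i+T_i\theta^i)$, then $\md'_H\eta=\sum(S_i^*\theta^i-T_i^*\bar\theta^i)$. Hence, for positive $A,B\in\Herm(E,H)$,
\begin{equation}\label{sign}
\iL\tr\big(A\,\md''\eta\wedge B\,\md'_H\eta\big)=-\big|A^{1/2}(\md''\eta)B^{1/2}\big|_H^2 .
\end{equation}
Norms with no metric indicated refer to $H_0$.

The following identity is the trace of the Gauss-Codazzi equation for the diagonal in $(E,H_0)\oplus(E,cH)$; we verify it directly. Its consequence \eqref{trace} is well known, cf.\ \cite{Don1,Sim}.

\begin{lemma}\label{resolvent}
Let $H_0$ and $H=H_0h$ be any two metrics and let $c>0$. Put $p=(I+ch)^{-1}$, $q=I-p$ and $\beta=p^{-1/2}(\md''p)\,q^{-1/2}$. Then
\begin{equation}\label{key}
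P\log\det(I+ch)+|\beta|^2=\tr\big(q(\mk_H-\mk_{H_0})\big).
\end{equation}
Consequently,
\begin{equation}\label{trace}
P\tr h\le\tr\big(h(\mk_H-\mk_{H_0})\big),\quad
P\tr h^{-1}\le\tr\big(h^{-1}(\mk_{H_0}-\mk_H)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\mk_{cH}=\mk_H$, it suffices to prove \eqref{key} for $c=1$. Let $\gamma=h^{-1}\md'_{H_0}h$. From $q=ph$ and $h=p^{-1}-I$ we get
\[
\tr(q\gamma)=\tr(p\,\md'_{H_0}h)=\pt\log\det(I+h),\qquad
\gamma=-q^{-1}(\md'_{H_0}p)\,p^{-1}.
\]
Apply $\iL\bp$ to the first equation and use $\md''q=-\md''p$:
\[
P\log\det(I+h)=\iL\tr\big(p^{-1}\md''p\wedge q^{-1}\md'_{H_0}p\big)+\tr\big(q\,\iL\md''\gamma\big).
\]
By \eqref{sign} and \eqref{change}, this is \eqref{key}.

Now drop $|\beta|^2$ from \eqref{key}, divide by $c$ and let $c\to0$. This gives the first inequality in \eqref{trace}. Exchanging $H$ and $H_0$ gives the second.
\end{proof}

As in \cite{LT}, we choose the background metric so that the equation has an obvious solution. Take any metric $H_*$ and a number $t_*>\lambda$ so large that $h_*=t_*I-\mk_{H_*}$ is positive. From now on
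\[
H_0=H_*h_*^{-1}.
\]
Then $h_*$ solves \eqref{eq} for $t=t_*$.

\begin{lemma}\label{upper}
There is a constant $C_0$ such that every solution of \eqref{eq} with $\lambda<t\le t_*$ satisfies
\[
\max_X\tr h\le C_0(t-\lambda),\qquad \max_X\tr h^{-1}\le C_0\Big(1+\int_X\tr h^{-1}\Big).
\]
\end{lemma}

\begin{proof}
Fix $b\ge r$ with $|tI-\mk_{H_0}|\le b$ for all $t\in[\lambda,t_*]$. By \eqref{trace} and \eqref{eq},
\[
P\tr h\le b\tr h,\qquad P\tr h^{-1}\le b\tr h^{-1}+r .
\]
So $Pu\le bu$ holds for both $u=\tr h$ and $u=1+\tr h^{-1}$. The mean value inequality for nonnegative subsolutions of a linear elliptic equation \cite[Theorem 9.20]{GT}, applied in finitely many charts, gives $\max_Xu\le C\int_Xu$ with $C=C(X,\og,b)$. Finally, integrating the trace of \eqref{eq} gives $\int_X\tr h=rV(t-\lambda)$.
\end{proof}

By \eqref{change}, the derivative of $\mk_H+h$ in the direction $\dot h=h\eta$, where $\eta$ is $H$-self-adjoint, equals
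\[
L\eta=\iL\md''\md'_H\eta+h\eta .
\]

\begin{lemma}\label{linear}
If $h\ge aI$ for a constant $a>0$, then every $C^2$ section $\eta$ of $\Herm(E,H)$ satisfies $a\max_X|\eta|_H\le\max_X|L\eta|_H$.
\end{lemma}

\begin{proof}
We have $\frac12\pt|\eta|_H^2=\tr(\eta\,\md'_H\eta)$. So by \eqref{sign},
\[
\tfrac12P|\eta|_H^2=\tr(\eta\,L\eta)-\tr(\eta h\eta)-|\md''\eta|_H^2\le|\eta|_H|L\eta|_H-a|\eta|_H^2 .
\]
The left side is nonnegative at a maximum point of $|\eta|_H^2$.
\end{proof}

We turn to subsheaves. A coherent subsheaf $\mf\subset E$ is saturated if $E/\mf$ is torsion free. It is then a subbundle outside an analytic set $S$ of codimension at least two. It is $\phi$-invariant as soon as it is so on a dense open set, because the target of the induced map $\mf\to(E/\mf)\otimes\Omega^1_X$ is torsion free. Below, $L^m_k$ is the Sobolev space of sections with $k$ derivatives in $L^m$.

\begin{thm}[{Uhlenbeck-Yau \cite{UY}; see also \cite[Theorem 3.4.3]{LT}, \cite{Pop}}]\label{UY}
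Suppose that $\Pi\in L^2_1(\End(E))$ satisfies $\Pi=\Pi^2=\Pi^{*H_0}$ and $(I-\Pi)\bp\Pi=0$ almost everywhere. Then there is a coherent subsheaf $\mf\subset E$, which is a subbundle outside an analytic set of codimension at least two, such that $\Pi$ is almost everywhere the orthogonal projection onto $\mf$.
\end{thm}

Passing to the saturation, we may take $\mf$ to be saturated. Its degree is given by the usual Chern-Weil formula (cf.\ \cite{Sim,Bru}), whose proof we recall.

\begin{lemma}\label{CW}
Let $\mf\subset E$ be saturated, $\phi$-invariant and of rank $k>0$. Let $H$ be a metric on $E$, and let $\Pi$ be the $H$-orthogonal projection onto $\mf$ over $X\setminus S$. Then
\[
2\pi\deg(\mf)=\int_{X\setminus S}\big(\tr(\Pi\mk_H)-|\md''\Pi|_H^2\big).
\]
\end{lemma}

\begin{proof}
The inclusion induces a holomorphic map $\sigma:\det\mf\to\wedge^kE$ with no zeros outside $S$. Fix a smooth metric $\ell$ on $\det\mf$ and put $\psi=\log|\sigma|^2$. Over $X\setminus S$, the metric induced by $H$ on $\det\mf$ is $e^\psi\ell$, and the Gauss-Codazzi equation gives
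\[
\iL F_\ell+P\psi=\tr(\Pi\,\iL F_H)-|\bp\Pi|_H^2=\tr(\Pi\mk_H)-|\md''\Pi|_H^2 .
\]
The second equality holds because $\phi\Pi=\Pi\phi\Pi$ implies
\[
\tr\big(\Pi\,\iL[\phi,\phi^{*H}]\big)=|\Pi\phi|_H^2-|\phi\Pi|_H^2=|[\phi,\Pi]|_H^2 .
\]
Locally on $X$, $\psi$ is the sum of a plurisubharmonic function and a smooth one. Hence the current $\sqrt{-1}\pt\bp\psi$ has measure coefficients, with mass $O(\rho^{2n-2})$ on balls of radius $\rho$ \cite[Chapter III, \S5]{Dem}. It therefore has no mass on $S$. Pairing it with the $\pt\bp$-closed form $\og^{n-1}$ gives $\int_{X\setminus S}P\psi=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Semi-stability is used only in the following lower bound.

\begin{prop}\label{lower}
Suppose that $(E,\bp_E,\phi)$ is semi-stable and $\lambda<\tau\le t_*$. Then there is $a>0$ such that $h\ge aI$ for every solution of \eqref{eq} with $\tau\le t\le t_*$.
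\end{prop}

\begin{proof}
Otherwise there are solutions $h_j$, with parameters $t_j\in[\tau,t_*]$, such that $1<M_j:=\max_X\tr h_j^{-1}\to\infty$.

\medskip
\emph{Step 1. Choice of scale.} For every $x>0$,
\[
\int_0^\infty\frac{cx}{(1+cx)^2}\,\frac{dc}{c}=1 .
\]
Apply this to the eigenvalues of $h_j$, sum, and integrate over $X$. The interval $[\sqrt{M_j},M_j]$ has measure $\frac12\log M_j$ for $dc/c$. So it contains a number $c_j$ for which $p_j=(I+c_jh_j)^{-1}$ and $q_j=I-p_j$ satisfy
\begin{equation}\label{almost}
\int_X\tr(p_jq_j)\le\frac{2rV}{\log M_j}\longrightarrow0 .
\end{equation}
Since $I\le M_jh_j$ and $c_j\le M_j$, we have $p_j\ge(2M_jh_j)^{-1}$. Lemma \ref{upper} then gives
\begin{equation}\label{nonzero}
\int_X\tr p_j\ge\frac1{2C_0}-\frac1{2M_j}.
\end{equation}

\medskip
\emph{Step 2. Passage to the limit.} Write $\md''p_j=p_j^{1/2}\beta_jq_j^{1/2}$ and integrate \eqref{key}. Using $\int_X\tr(\mk_H-\mk_{H_0})=0$, equation \eqref{eq} and $p_jh_j=q_j/c_j$, we find
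\begin{equation}\label{energy}
\int_X|\beta_j|^2=\int_X\tr\big(p_j(\mk_{H_0}-t_jI+h_j)\big)
\le\int_X\tr\big(p_j(\mk_{H_0}-\tau I)\big)+\frac{rV}{c_j}.
\end{equation}
As $0<p_j<I$, the $\beta_j$ are bounded in $L^2$, and
\begin{equation}\label{pointwise}
|\md''p_j|\le|\beta_j|,\qquad |q_j\md''p_j|\le\big(\tr(p_jq_j)\big)^{1/2}|\beta_j| .
\end{equation}
Also $|\pt_{H_0}p_j|=|\bp p_j|\le|\md''p_j|$, so the $p_j$ are bounded in $L^2_1$. A subsequence converges weakly in $L^2_1$ and strongly in $L^2$ to a self-adjoint $\Pi$ with $0\le\Pi\le I$.

By \eqref{almost}, $\Pi^2=\Pi$, and by \eqref{nonzero}, $\Pi\ne0$. The forms $q_j\md''p_j$ converge to $(I-\Pi)\md''\Pi$ as distributions, and to $0$ in $L^1$ by \eqref{almost} and \eqref{pointwise}. Separating types, we obtain
\[
(I-\Pi)\bp\Pi=0,\qquad (I-\Pi)\phi\,\Pi=0 .
\]
By Theorem \ref{UY}, $\Pi$ is the projection onto a nonzero saturated subsheaf $\mf$, which is $\phi$-invariant by the second equation. Since $c_j\to\infty$, \eqref{energy}, \eqref{pointwise} and the weak lower semicontinuity of the $L^2$ norm give
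\[
\int_X|\md''\Pi|^2\le\int_X\tr(\Pi\mk_{H_0})-\tau V\rank(\mf).
\]
By Lemma \ref{CW}, this says that $2\pi\mu(\mf)\ge\tau V$. But $\tau V>\lambda V=2\pi\mu(E)$, contrary to semi-stability.
\end{proof}

The ``only if'' part of Theorem \ref{main} follows from the next result on letting $t\to\lambda$.

\begin{thm}\label{exist}
If $(E,\bp_E,\phi)$ is semi-stable, then \eqref{eq} has a smooth solution $H=H_0h_t$ for every $t\in(\lambda,t_*]$, and
\[
\max_X|\mk_H-\lambda I|_H\le(\sqrt r+C_0)(t-\lambda).
\]
\end{thm}

\begin{proof}
The estimate follows from Lemma \ref{upper}, because $\mk_H-\lambda I=(t-\lambda)I-h_t$ and $|h_t|_H\le\tr h_t$. To prove existence, we continue the solution $(t_*,h_*)$ as $t$ decreases.

\medskip
\emph{Step 1. Openness.} Fix $\alpha\in(0,1)$. Multiplication by $h$ identifies $\Herm(E,H_0h)$ with $\Herm(E,H_0)$. Hence
\[
G(t,h)=h\,(\mk_{H_0h}+h-tI)
\]
is a $C^\alpha$ section of $\Herm(E,H_0)$, depending smoothly on $t$ and on the positive $C^{2,\alpha}$ section $h$ of the same bundle. With $\Box=\iL\bp\pt_{H_0}$, we have
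\begin{equation}\label{system}
\begin{split}
G(t,h)={}&\Box h-\iL\big(\bp h\wedge h^{-1}\pt_{H_0}h\big)\\
&+h\,\iL\big(F_{H_0}+[\phi,h^{-1}\phi^{*H_0}h]\big)+h^2-th .
\end{split}
\end{equation}
The operator $\Box$ is elliptic, so the zeros of $G$ are smooth by Schauder theory.

At a zero, the derivative of $G$ in $h$ is $h\eta\mapsto hL\eta$. It has the scalar principal symbol of a Laplacian, so it is Fredholm of index zero. It is injective by Lemma \ref{linear}, hence invertible. By the implicit function theorem, the zeros of $G$ near any given zero form a smooth curve parametrized by $t$.

\medskip
\emph{Step 2. Closedness.} Let $(\tau,t_*]$ be the largest subinterval of $(\lambda,t_*]$ over which the curve $h_t$ through $(t_*,h_*)$ extends, and suppose that $\tau>\lambda$. By Proposition \ref{lower} and Lemma \ref{upper}, $aI\le h_t\le CI$ on this interval. Differentiating \eqref{eq} gives $L(h_t^{-1}\dot h_t)=I$, so $\dot h_t$ is uniformly bounded by Lemma \ref{linear}. Thus $h_t$ has a uniform limit $h_\tau\ge aI$ as $t\to\tau$.

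For $\tau<t<s\le t_*$ put $w=h_t-h_s$, and let $\nabla$ be the Chern connection of $H_0$. The bound on $\dot h_t$ and \eqref{system} give
\[
\|w\|_{C^0}\le C(s-\tau),\qquad |\Box w|\le C|\nabla w|^2+C_s .
\]
Here and below, $C$ is independent of $s$ and $t$, and $C_s$ is independent of $t$. Fix $m>2n$. Integration by parts and H\"older's inequality give the Gagliardo-Nirenberg inequality $\|\nabla w\|_{L^{2m}}^2\le C\|w\|_{C^0}\|w\|_{L^m_2}$. We combine it with the $L^m$ estimate for $\Box$, as is standard for systems with quadratic growth in the gradient:
\[
\|w\|_{L^m_2}\le C\|\nabla w\|_{L^{2m}}^2+C_s\le C(s-\tau)\|w\|_{L^m_2}+C_s .
\]
Fix $s$ so that the last coefficient $C(s-\tau)$ is at most $\frac12$. Then $h_t$ stays bounded in $L^m_2\subset C^{1,1-2n/m}$ as $t\to\tau$. By \eqref{system} and the Schauder estimates, it stays bounded in every $C^k$. Therefore $h_t\to h_\tau$ smoothly and $G(\tau,h_\tau)=0$. Step 1 extends the curve past $\tau$, a contradiction. Hence $\tau=\lambda$.
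\end{proof}

It remains to prove the ``if'' part.

\begin{thm}
If $(E,\bp_E,\phi)$ has an approximate Hermitian-Einstein structure, then it is semi-stable.
\end{thm}

\begin{proof}
Let $\mf\ne0$ be a $\phi$-invariant coherent subsheaf of $E$. Its saturation $\mf'$ is $\phi$-invariant and has the same rank. The map $\det\mf\to\det\mf'$ is nonzero, so $\deg(\mf)\le\deg(\mf')$ by the Poincar\'e-Lelong formula. Lemma \ref{CW}, applied to $\mf'$ and $H_\vps$, gives
\[
2\pi\deg(\mf)\le\int_{X\setminus S}\tr(\Pi\mk_{H_\vps})\le(\lambda+\vps)V\rank(\mf).
\]
Letting $\vps\to0$, we obtain $\mu(\mf)\le\mu(E)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bru} L. Bruasse, \emph{Harder-Narasimhan filtration on non K\"ahler manifolds}, Internat. J. Math. 12 (2001), 579--594.

\bibitem{BG} U. Bruzzo and B. Gra\~na Otero, \emph{Metrics on semistable and numerically effective Higgs bundles}, J. Reine Angew. Math. 612 (2007), 59--79.

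\bibitem{Bu} N. P. Buchdahl, \emph{Hermitian-Einstein connections and stable vector bundles over compact complex surfaces}, Math. Ann. 280 (1988), 625--648.

\bibitem{Car} S. A. H. Cardona, \emph{Approximate Hermitian-Yang-Mills structures and semistability for Higgs bundles. I: Generalities and the one-dimensional case}, Ann. Global Anal. Geom. 42 (2012), 349--370.

\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{Don1} S. K. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.

\bibitem{Don2} S. K. Donaldson, \emph{Infinite determinants, stable bundles and curvature}, Duke Math. J. 54 (1987), 231--247.

\bibitem{FWYY} J. Fan, M. Wang, X. Yang and S.-T. Yau, \emph{Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors II}, arXiv:2604.02679.

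\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Hit} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem{Jac} A. Jacob, \emph{Existence of approximate Hermitian-Einstein structures on semi-stable bundles}, Asian J. Math. 18 (2014), 859--883.

\bibitem{Kob} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem{LY} J. Li and S.-T. Yau, \emph{Hermitian-Yang-Mills connection on non-K\"ahler manifolds}, in: Mathematical aspects of string theory, World Scientific, 1987, 560--573.

\bibitem{LZ} J. Y. Li and X. Zhang, \emph{Existence of approximate Hermitian-Einstein structures on semi-stable Higgs bundles}, Calc. Var. Partial Differential Equations 52 (2015), 783--795.

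\bibitem{LT} M. L\"ubke and A. Teleman, \emph{The Kobayashi-Hitchin correspondence}, World Scientific, 1995.

\bibitem{LT2} M. L\"ubke and A. Teleman, \emph{The universal Kobayashi-Hitchin correspondence on Hermitian manifolds}, Mem. Amer. Math. Soc. 183 (2006), no. 863.

\bibitem{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.

\bibitem{NZ} Y. Nie and X. Zhang, \emph{Semistable Higgs bundles over compact Gauduchon manifolds}, J. Geom. Anal. 28 (2018), 627--642; arXiv:1609.03307.

\bibitem{Pop} D. Popovici, \emph{A simple proof of a theorem by Uhlenbeck and Yau}, Math. Z. 250 (2005), 855--872.

\bibitem{Sim} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293; and a note on that paper, ibid. 42 (1989), 703--707.

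\bibitem{WYY} M. Wang, X. Yang and S.-T. Yau, \emph{Existence of twisted Hermitian-Einstein metrics on unstable vector bundles}, arXiv:2606.15102.

\bibitem{XYY} Z. Xiong, X. Yang and S.-T. Yau, \emph{The prescribed Hermitian-Yang-Mills flow II}, arXiv:2606.21073.

\end{thebibliography}

\end{document}
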